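\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Type II blow-up with critical exponential growth]{Schr\"odinger equations in $\R^2$ with critical exponential growth: blow-up with bounded norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct solutions of
$$
i\partial_t u=-\Delta u+b(x)u-A(x)f(u) \quad \textrm{in } [0,T)\times\R^2
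$$
which blow up in finite time and remain bounded in $H^1$. The potential $b$ may change sign and $f$ grows like $e^{\alpha_0|u|^2}$. At the blow-up time exactly one Moser function splits off, with energy $2\pi/\alpha_0$. There is a continuum of blow-up rates, and the profiles left behind are dense in the radial energy space. It follows that the Trudinger-Moser constant is the exact threshold for blow-up and that bounded weak solutions are not unique. The proof rests on a new virial correction of the linearized energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the evolution problem
$$
i\partial_t u=-\Delta u+b(x)u-A(x)f(u), \qquad x\in\R^2, \leqno{(S)}
$$
where $u$ is complex valued and $f$ is focusing and grows like $e^{\alpha_0|u|^2}$. The stationary equation is the local case of the Kirchhoff-Schr\"odinger problem of Furtado and Zanata \cite{FZ}.

The obstruction to compactness at this growth is given by the functions of Moser \cite{Mos},
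$$
M_r(x):=\frac{\min\{\log^+(1/|x|),\,\log(1/r)\}}{\sqrt{2\pi\log(1/r)}},\qquad 0<r<1 .
$$
They satisfy $\|\nabla M_r\|_2=1$ and tend weakly to zero as $r\to0$. In \cite{FZ}, as in most of the variational literature, one proves that a minimax level lies below $2\pi/\alpha_0$, so that a Palais-Smale sequence cannot lose a copy of $\sqrt{4\pi/\alpha_0}\,M_r$. The Cauchy theory of Colliander, Ibrahim, Majdoub and Masmoudi \cite{CIMM} meets the same threshold: a solution can be continued as long as $\|\nabla u\|_2^2$ stays strictly below $4\pi/\alpha_0$. The question behind these restrictions is whether the equation itself can produce this loss of compactness along a single solution. We show that it can, and in finite time.

The hypotheses on the coefficients are:
\begin{itemize}
\item[$(b_1)$] $b\in W^{1,\infty}(\R^2,\R)$ is radial;
\item[$(A_1)$] $A\in W^{1,\infty}(\R^2,\R)$ is radial and $A(0)>0$.
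\end{itemize}
No sign or spectral condition is imposed on $b$. For $f:\C\to\C$ we assume:
\begin{itemize}
\item[$(f_1)$] $f$ is $C^2$ in the real sense, $f(\R)\subset\R$ and $f(e^{i\theta}z)=e^{i\theta}f(z)$ for $\theta\in\R$;
\item[$(f_2)$] there exist $\alpha_0>0$, $\beta\in\R$ and a smooth function $h$ with $h(0)>0$ such that $f_0(\tau):=\tau^\beta h(\tau^{-2})e^{\alpha_0\tau^2}$ satisfies
$$
(f-f_0)^{(k)}(\tau)=O(e^{\alpha_0\tau^2/2}) \quad\textrm{as } \tau\to+\infty,\quad k=0,1,2 .
$$
\end{itemize}
The main example is $f(z)=(e^{\alpha_0|z|^2}-1)z$, with or without its cubic term. The model nonlinearity of \cite{FZ}, extended to $\C$ by $(f_1)$, is also included.

A \textit{strong solution} on an interval $I$ is a solution in $C(I;H^1)\cap L^4_{\rm loc}(I;W^{1,4})$. Every datum in $H^1=H^1(\R^2,\C)$ generates a unique maximal strong solution, see Lemma \ref{local}. It conserves the $L^2$ norm and the energy
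$$
E(u):=\frac12\int_{\R^2}\big(|\nabla u|^2+b|u|^2\big)dx-\int_{\R^2}AF(|u|)\,dx,\qquad F(\tau):=\int_0^\tau f .
$$
We say that it \textit{blows up at} $T$ if its maximal time $T$ is finite. The blow-up is of \textit{type II} if the $H^1$ norm remains bounded.

Our main results are the following.

\begin{theorem}\label{main}
Suppose that $(b_1)$, $(A_1)$ and $(f_1)-(f_2)$ hold. There exists $\nu_0>0$ with the following property. For any $\nu\in(0,\nu_0)$, any radial $\varphi\in H^1$ and any $\rho>0$, there exist $T>0$, a radial $u^*\in H^1\cap L^\infty$ with $\|u^*-\varphi\|_{H^1}<\rho$, and a radial strong solution $u$ of $(S)$ on $[0,T)$ such that
$$
\lim_{t\to T}\Big\|u(t)-u^*-\sqrt{\frac{4\pi}{\alpha_0}}\,M_{r(t)}\Big\|_{H^1}=0,\qquad r(t)=\exp\Big(-\frac{2}{(T-t)^{2\nu}}\Big).
$$
In particular, $u$ has a type II blow-up at $T$. Moreover, $E(u)=E(u^*)+2\pi/\alpha_0$.
\end{theorem}

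\begin{theorem}\label{threshold}
Under the same hypotheses,
$$
\inf\Big\{\limsup_{t\to T}\|\nabla u(t)\|_2^2\ :\ u \textrm{ is a strong solution which blows up at } T\Big\}=\frac{4\pi}{\alpha_0}.
$$
\end{theorem}

\begin{theorem}\label{nonunique}
Under the same hypotheses, for a dense set of radial data in $H^1$ and some $T>0$ depending on the datum, problem $(S)$ has two different weak solutions in $L^\infty(0,T;H^1)\cap C([0,T];L^2)$. Both are strong on $(0,T]$, and their energies there differ by $2\pi/\alpha_0$.
\end{theorem}

The solutions are obtained in the energy class, and we do not claim that their data are smooth. We also do not treat the nonlocal coefficient or the unbounded potentials of \cite{FZ}.

We know of no earlier example of type II blow-up for a Schr\"odinger equation with exponential growth, even for $b\equiv0$ and $A\equiv1$. Small data were studied in \cite{NO}. For defocusing equations up to the threshold we refer to \cite{CIMM,BIP}. Above the threshold, \cite{CIMM} shows by means of sequences of solutions that the flow is not uniformly continuous. For focusing equations, \cite{DKM,GS} describe the dynamics below the ground state level. Blow-up is obtained in \cite{DKM} by the virial argument, which does not describe the singularity. Type II blow-up is known for several energy critical equations with a scaling symmetry, among them the wave equation \cite{KST,Jen}, Schr\"odinger maps \cite{MRR,Per} and the quintic Schr\"odinger equation in $\R^3$ \cite{Sch}. In those works the singular part is a rescaled stationary solution. Problem $(S)$ has no such symmetry, and the energy of $M_r$ is spread evenly over all scales between $r$ and $1$.

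Our construction starts from a radial bubble of height $\gamma$, whose core is described by the Liouville equation, as in \cite{AS,MM}. Take $\alpha_0=1$. Away from its core the bubble looks like $q\log(1/|x|)$ with $q\sim2/\gamma$, so it acts on the rest of the solution as a nonlinear point interaction (compare \cite{CCT}). Blow-up means that the charge $q$ reaches zero, and we drive it there with an incoming wave. The general scheme of the proof is borrowed: we solve backwards from the singularity as in \cite{Mer}, remove an unstable mode by shooting as in \cite{CMM}, and mix energy and virial estimates as in \cite{RS,Jen}.

The main new point is Proposition \ref{energy}. The scale of the core changes at the relative rate $(T-t)^{-1-2\nu}$, so a plain energy estimate loses an exponential factor. In addition, the linearized energy has two resonances and Hardy's inequality fails in the plane. We use a virial functional modelled on the maps $|x|\mapsto|x|^a$, with a mean over discs subtracted, together with two corrections of finite rank. This reduces the rate to $C\nu(T-t)^{-1}$.

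Section \ref{prelim} contains the local theory and the approximate solution. In Section \ref{frame} we study the linearized problem, and in Section \ref{estimates} we prove the energy estimates. The theorems are proved in Section \ref{proofs}.

\section{Preliminary results}\label{prelim}

Hypotheses $(b_1)$, $(A_1)$ and $(f_1)-(f_2)$ are in force throughout. Multiplying $u$ by $\sqrt{\alpha_0}$ and moving $A(0)$ into $f$, we reduce to $\alpha_0=A(0)=1$. The norm of $H^1$ is $\|\cdot\|$. We identify $z=z_1+iz_2$ with a point of $\R^2$ and write $z\cdot\tilde z$ for the real inner product. We set
$$
\cF(z):=A(x)F(|z|)-\tfrac12b(x)|z|^2,\qquad N(z):=\nabla_z\cF(z)=A(x)f(z)-b(x)z,
$$
so that $(S)$ reads $i\partial_tu+\Delta u+N(u)=0$. We use freely the Strichartz estimates for $e^{it\Delta}$ in the spaces $L^a_tL^m_x$ with $1/a+1/m=1/2$ and $a>2$, see \cite{Caz}.

\begin{lemma}\label{local}
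There exists $r_0>0$ such that, for any compact $\mathcal K\subset H^1$, there are $T,C>0$ with the following property. Every datum at distance at most $r_0$ from $\mathcal K$ generates a strong solution on $[-T,T]$ with $\|N(u)\|_{L^4H^1}\le C$. Strong solutions are unique, depend continuously on the data, and conserve the $L^2$ norm and $E$.
\end{lemma}

\begin{proof}
The argument is that of \cite{CIMM}. We use the Brezis-Wainger inequality \cite{BW}
$$
\|v\|_\infty^2\le C+C\|v\|^2\log(2+\|v\|_{W^{1,4}}).
$$
Fix $v_0\in H^2$ and consider the ball of radius $r$ centered at $e^{it\Delta}v_0$ in $C([-T,T];H^1)\cap L^4W^{1,4}$. If $r$ is a small absolute constant, its elements satisfy $e^{2\|u\|_\infty^2}\le C_{v_0}(1+\|u\|_{W^{1,4}})$ at almost every time. Since $|Df|+|D^2f|\le Ce^{2|z|^2}$, we get $\|N(u)\|\le C_{v_0}(1+\|u\|_{W^{1,4}})$ and
$$
\|N(u)-N(v)\|\le C_{v_0}(1+\|u\|_{W^{1,4}}+\|v\|_{W^{1,4}})^2\|u-v\| .
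$$
Hence the Duhamel map is a contraction of the ball if $T=T(v_0)$ is small and the datum is within $2r_0$ of $v_0$, where $r_0$ is a small multiple of $r$. Finitely many $v_0$ suffice for $\mathcal K$. Any strong solution lies in such a ball on short intervals, which gives uniqueness. Since $N(u)\in L^1H^1$, the conservation laws follow by mollification in $x$.
\end{proof}

Radial functions will be regarded as functions of $s:=\log|x|$. A prime on such a function denotes $\partial_s$, and $\int$ without further indication means $\int_\R ds$. Thus $\Delta w=e^{-2s}w''$, $\|w\|^2=2\pi\int(|w'|^2+e^{2s}|w|^2)$ and
\begin{equation}\label{radial}
|w(s)|\le C(1+s^-)^{1/2}\|w\|,\qquad s^\pm:=\max\{\pm s,0\}.
\end{equation}
We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

For large $\gamma$ let $f_\gamma(\tau):=\chi(19-20\tau/\gamma)f_0(\tau)$. This function equals $f_0$ for $\tau\ge0.95\gamma$ and is taken to be zero for $\tau\le0.9\gamma$. The bubble $B$ is the radial solution of
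$$
-\Delta B=f_\gamma(B)\quad\textrm{in }\R^2,\qquad B(0)=\gamma .
$$
We define $\eps$, $\mu$, $\sigma$ and $q$ by
$$
\eps:=\gamma^{-2},\qquad \mu^2\gamma f_0(\gamma)=4,\qquad \sigma:=s-\log\mu,\qquad q:=\int e^{2s}f_\gamma(B).
$$
Notice that
\begin{equation}\label{mu}
\log(1/\mu)=\tfrac12\gamma^2+\tfrac{\beta+1}2\log\gamma+\tfrac12\log(h(\eps)/4).
\end{equation}
Let $\cS$ be the class of smooth functions of $(\sigma,\eps)\in\R\times[0,\eps_0]$ which, with each of their derivatives, are $O(e^{-3|\sigma|/2})$.

\begin{lemma}\label{bubble}
We have $q=2/\gamma+O(\gamma^{-3})$, and $\eps$ is a smooth function of $q^2$ near $0$. Take $q$ as the parameter and set
$$
\cD:=q\partial_q \ \textrm{ (with $s$ fixed)},\qquad Z_-:=B/q,\qquad Z_+:=\partial_qB .
$$
\begin{itemize}
\item[$(i)$] $Z_-=\lambda-s+\tZ$, where $\lambda=\frac{\beta+1}2\log q+\lambda_0(q^2)$ with $\lambda_0$ smooth, $\tZ\le0$, $\tZ''\in\cS$, and $\tZ=0$ for $s\ge-\gamma^2/3$. Moreover,
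$$
2Z_-=\gamma^2+O(1+\sigma^+),\qquad 0\le-Z_-'\le\min\{1,Ce^{2\sigma}\}.
$$
\item[$(ii)$] There are smooth functions $\kappa_1,\kappa_2,\lambda_1$ of $\eps$, with $\kappa_1(0)=1$, such that
$$
\cD=-\gamma^2\kappa_1\partial_\sigma+\eps\kappa_2\partial_\eps,\qquad Z_+-Z_-=\cD Z_-=\lambda_1+\gamma^2y,
$$
where $y'\in\cS$ and $y=0$ for $s\ge-\gamma^2/3$. Also, $\eps Z_+\to\frac12\tanh\sigma$ locally uniformly in $\sigma$ as $\eps\to0$.
\item[$(iii)$] $-Z_\pm''=W_\pm Z_\pm$, where $W_+\in\cS$ and $W_-\in\eps\cS$ vanish for $s\ge-\gamma^2/3$. We have $W_+|_{\eps=0}=2\sech^2\sigma$ and, for $\sigma\le\gamma$,
$$
W_+=e^{2s}f_0'(B),\qquad W_-=e^{2s}f_0(B)/B .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $B=\gamma+\eta/\gamma$. Then $-\eta''=e^{2\sigma}g_0(\eta,\eps)$, where
$$
g_0(\eta,\eps)=4\chi(-1-20\eps\eta)(1+\eps\eta)^\beta\,\frac{h(\eps(1+\eps\eta)^{-2})}{h(\eps)}\,e^{2\eta+\eps\eta^2}.
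$$
The function $g_0\geq0$ is smooth up to $\eps=0$. On its support $\eps\eta\ge-0.1$, so each of its derivatives is $O(e^{1.8\eta})$ for $\eta\le0$. Thus $\eta$ is a smooth function of $(x/\mu,\eps)$, nonincreasing and concave in $\sigma$. At $\eps=0$ it equals $-\log(1+e^{2\sigma})$. Continuous dependence and concavity give $\eta\le C-1.99\sigma$ for small $\eps$, hence $e^{2\sigma+1.8\eta}\le Ce^{-1.58|\sigma|}$. The derivatives $\partial_\eps^k\eta$ solve linear equations with exponentially decaying coefficients and sources. By induction on $k$ they grow at most linearly. Therefore $e^{2\sigma}g_0$ and $e^{2\sigma}\partial_\eta g_0$ belong to $\cS$.

It follows that $\eta=-\kappa\sigma+c_0+\kappa\tZ$, where $\kappa,c_0$ are smooth in $\eps$, $\kappa(0)=2$, $\tZ''\in\cS$ and $\tZ\to0$ as $\sigma\to+\infty$. Concavity gives $\tZ\le0$. Where $B\le0.9\gamma$, and in particular for $s\ge-\gamma^2/3$, the function $\eta$ is affine and $\tZ=0$. We have $q=\kappa/\gamma$, so $q^2=\eps\kappa^2$ and $Z_-=(\gamma^2+\eta)/\kappa$. Hence $\lambda=(\gamma^2+c_0)/\kappa+\log\mu$. Since $\eps^{-1}(1/\kappa-1/2)$ is smooth, $(i)$ follows from \eqref{mu}.

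The formula for $\cD$ comes from \eqref{mu} and the chain rule. Put $\lambda_1:=\cD\lambda$ and
$$
y:=\eps\cD\tZ=-\kappa_1\tZ'+\eps^2\kappa_2\partial_\eps\tZ .
$$
The limits of $\tZ'$ at $-\infty$ and $+\infty$ are $1$ and $0$ for every $\eps$. So $\partial_\eps\tZ'\in\cS$ and $y'\in\cS$. At $\eps=0$ we have $y=-\frac12(1-\tanh\sigma)$. This proves $(ii)$.

Set $W_-:=e^{2s}f_\gamma(B)/B=\eps e^{2\sigma}g_0/(1+\eps\eta)$. Differentiating the equation for $B$, we find $-Z_+''=e^{2\sigma}\partial_\eta g_0\,Z_++\varpi$, where $\varpi$ comes from the dependence of the cutoff on $\gamma$. As above, $\varpi\in\cS$. It is supported where $0.9\le B/\gamma\le0.95$, and there $\eps Z_+\ge0.4$. So $W_+:=e^{2\sigma}\partial_\eta g_0+\varpi/Z_+$ has the required properties.
\end{proof}

We place the singularity at $t=0$ and work for $0<t\le t_0$. From now on
$$
q:=t^\nu,\qquad \delta:=\nu/t,\qquad \ell:=\log(1/t),
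$$
so that $\partial_t=\delta\cD$ on the functions of Lemma \ref{bubble}. The constants $C,c>0$, including those in $O(\cdot)$, do not depend on $\nu$, $\varphi$, $\rho$ or $t$. The small number $t_0$ and the terms $o(1)$, which refer to $t\to0$, may depend on all fixed parameters. We take $\nu_0$ so small that $|\lambda|\le\ell/10$ and that each of the finitely many powers $\gamma^C$ below is at most $t^{-1/100}$. On the other hand, $\ell=o(\gamma)$ and $t^{-C}e^{-c\gamma}=o(1)$.

\begin{lemma}\label{approx}
Given a radial $\varphi\in H^1$ and $\rho>0$, there exist radial functions $u^*\in H^1\cap L^\infty$, with $\|u^*-\varphi\|<\rho$, and $U\in C((0,t_0];H^1)$ such that
\begin{itemize}
\item[$(i)$] $i\partial_tU+\Delta U=R_0-f_\gamma(B)+i\partial_t(q\tZ)$, with $R_0$ continuous and bounded in $H^1$;
\item[$(ii)$] $|U-B|+|\partial_t(U-B)|\le t^{-2}|x|$ for $|x|\le t$, and $U$ is bounded on $\{s\ge-\gamma\}$ uniformly in $t$;
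\item[$(iii)$] $\|U-u^*-\sqrt{4\pi}\,M_{\exp(-2/q^2)}\|\to0$ as $t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof the constants may depend on the parameters. By density we may suppose that $\varphi\in C_c^\infty(\R^2\setminus\{0\})$.

Let $S$ solve $i\partial_tS+\Delta S=-2\pi t^\nu\boldsymbol\delta_0$ with $S(0)=0$, where $\boldsymbol\delta_0$ is the Dirac mass. Then
$$
\widehat S=2\pi i\int_0^te^{-i(t-\tau)|\xi|^2}\tau^\nu d\tau=\frac{2\pi}{|\xi|^2}\Big(t^\nu-\nu\int_0^te^{-i(t-\tau)|\xi|^2}\tau^{\nu-1}d\tau\Big).
$$
Let $K$ be the Bessel kernel given by $\widehat K=2\pi\langle\xi\rangle^{-2}$. It decays exponentially, and $K+\log|x|$ is Lipschitz near $0$. Using the first formula for $t|\xi|^2\le1$ and the second one otherwise, we get
$$
|\widehat S-q\widehat K|\le C\langle\xi\rangle^{-2}\min\{t^\nu,\langle\xi\rangle^{-2\nu}\}.
$$
So $S-qK$ belongs to $C([0,1];H^1\cap L^\infty)$ and vanishes at $t=0$. By scaling, $S=t^\nu\Psi(|x|^2/t)$, where
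$$
4\tau\Psi_{\tau\tau}+(4-i\tau)\Psi_\tau+i\nu\Psi=0,\qquad\tau>0 .
$$
The method of Frobenius gives $\Psi=\Psi_1\log\tau+\Psi_2$ with $\Psi_1,\Psi_2$ entire. Since $S-qK$ is bounded, $\Psi_1(0)=-1/2$.

For $0<\alpha<1$ and $\Lambda\ge2$ consider the superposition of Gaussians
$$
v_\alpha(t,x):=\int_\Lambda^\infty\frac1{1+4i\tau t}\exp\Big(-\frac{\tau|x|^2}{1+4i\tau t}\Big)\frac{d\tau}{\tau^{1+\alpha}} .
$$
Both $v_\alpha$ and $\partial_\alpha v_\alpha$ solve the free equation. Their norms in $L^\infty_t(H^1\cap L^\infty)$ are finite and tend to zero as $\Lambda\to\infty$. Furthermore,
$$
v_\alpha(t,0)=-\frac{\pi(4it)^\alpha}{\sin\pi\alpha}+\frac{\Lambda^{-\alpha}}\alpha+4it\int_0^\Lambda\frac{\tau^{-\alpha}\,d\tau}{1+4i\tau t},
$$
and the last two terms are smooth in $t$. Expand $\lambda_0$ by Taylor's formula. We find a linear combination $v$ of $\partial_\alpha v_\alpha|_{\alpha=\nu}$ and of the $v_{(2k+1)\nu}$ with $(2k+1)\nu<1$ such that
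$$
n(t):=q\lambda-t^\nu\big(\tfrac12\log t+\Psi_2(0)\big)-v(t,0)
$$
satisfies $|\dot n|\le C$. The coefficients of this combination do not depend on $\Lambda$. We define
$$
U:=S+v+n(t)e^{-|x|^2}+\varphi+q\tZ,\qquad u^*:=v(0)-v(0,0)e^{-|x|^2}+\varphi ,
$$
and fix $\Lambda$ so large that $\|u^*-\varphi\|<\rho$.

Since $\Delta(q\tZ)=-f_\gamma(B)+2\pi q\boldsymbol\delta_0$, item $(i)$ holds with $R_0=(i\partial_t+\Delta)(ne^{-|x|^2}+\varphi)$. By the choice of $n$, the function
$$
U-B=S+v+ne^{-|x|^2}+\varphi-q(\lambda-s)
$$
vanishes at $x=0$. From $|\tau/(1+4i\tau t)|\le1/(4t)$ we see that $v(t,x)-v(t,0)$ and its time derivative are $O(|x|^2/t^2)$. With the expansion of $\Psi$, this gives the first part of $(ii)$. The second part holds because $qK\le C$ for $s\ge-\gamma$.

Finally, $U-u^*-q(K+\tZ)\to0$ in $H^1$. The derivative of $K+\tZ$ differs from that of $\min\{s^-,2q^{-2}\}$ by $O(\sqrt{\log\gamma})$ in $L^2(ds)$, because $\log(1/\mu)=2q^{-2}+O(\log\gamma)$. Both functions are bounded in $L^2(\R^2)$. Since $q\min\{s^-,2q^{-2}\}=\sqrt{4\pi}M_{\exp(-2/q^2)}$, we obtain $(iii)$.
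\end{proof}

\section{Linearized framework}\label{frame}

We look for radial solutions of the form $u=U+w$, $w=w_1+iw_2$. Set
$$
L_\pm:=-\partial_s^2-W_\pm,\qquad Q_\pm(a,\tilde a):=\int(a'\tilde a'-W_\pm a\tilde a),\qquad Q_\pm(a):=Q_\pm(a,a).
$$
With $\chi_\gamma:=\chi(s+\gamma)$, define $R:=R_0+(1-\chi_\gamma)N(u)$ and
$$
G(t,s,z):=e^{2s}\Big\{\chi_\gamma\big[\cF(U+z)-\cF(U)\big]+\big(i\partial_t(q\tZ)-f_\gamma(B)\big)\cdot z\Big\}-\frac{W_+z_1^2+W_-z_2^2}2 .
$$
By Lemma \ref{approx}$(i)$, problem $(S)$ becomes
\begin{equation}\label{system}
e^{2s}\partial_tw_1=L_-w_2+g_1,\qquad e^{2s}\partial_tw_2=-L_+w_1+g_2,
\end{equation}
where $g=g_1+ig_2:=i(\nabla_zG+e^{2s}R)$. Here and below, $G$ and its partial derivatives are evaluated at $z=w$. They vanish for $s\ge1-\gamma$.

\begin{lemma}\label{remainder}
Suppose that $\|w\|\le\gamma^3t^{1/2}$ and let $d:=\min\{|s|,|\sigma|\}$. Then
$$
|\nabla_zG|\le t^{9/10}e^{-d/4},\qquad |G|+t|\partial_tG|\le t^{7/5}e^{-d/4},\qquad\|R\|\le\gamma .
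$$
\end{lemma}

\begin{proof}
By \eqref{radial} and Lemma \ref{approx}, $u$ is bounded in $H^1$ and in $L^\infty(\{s\ge-\gamma\})$, uniformly in $t$. Hence $\|R\|$ is bounded, and so it is less than $\gamma$ for small $t$.

Let $s\le1-\gamma$. We claim that $2s+B^2\le C\log\gamma-\frac45d$. For $\sigma\le0$ this follows from $B\le\gamma$ and \eqref{mu}. For $\sigma\ge0$ we have $0<B\le q(\lambda-s)$ and $|s|+\sigma=\gamma^2/2+O(\log\gamma)$. So
$$
2s+B^2\le-4|s|\sigma/\gamma^2+C\log\gamma,
$$
and the claim follows since $\max\{|s|,\sigma\}\ge\gamma^2/5$. Next, $|U-B|+|w|\le\gamma^{-1}+\gamma^{-2}(\sigma^-)^{1/2}$, and $|D_z^k\cF(z)|\le C(1+|z|)^Ce^{|z|^2}$ for $k\le2$. Therefore
\begin{equation}\label{size}
e^{2s}|D_z^k\cF(z)|\le\gamma^Ce^{-d/2}\qquad\textrm{if } k\le2 \textrm{ and } |z-B|\le|U-B|+|w| .
\end{equation}
Where $|\sigma|>\gamma$ we have $d\ge\gamma-1$. By \eqref{size} and Lemma \ref{bubble}, each term of $G$, $\nabla_zG$ and $\partial_tG$ is at most $t^{-C}e^{-d/3}$ there, which is enough.

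Where $|\sigma|\le\gamma$ we have $|x|\le\mu e^\gamma$. With errors $O(e^{-\gamma^2/3})$ we may replace $A$, $b$, $f$ and $U$ by $1$, $0$, $f_0$ and $B$, and drop $\partial_t(q\tZ)$. By Lemma \ref{bubble}$(iii)$, what is left of $G$ is $e^{2s}$ times the remainder of the second order Taylor expansion of $F_0(|B+z|)$ at $z=0$, where $F_0$ is a primitive of $f_0$. The derivatives of this function up to order four also obey \eqref{size}, and $|\partial_tB|\le\gamma^C/t$. So, up to the above errors,
$$
|\nabla_zG|\le\gamma^Ce^{-d/2}|w|^2,\qquad |G|+t|\partial_tG|\le\gamma^Ce^{-d/2}|w|^3 .
$$
Since $|w|\le C\gamma^4t^{1/2}$ in this region, the lemma follows.
\end{proof}

We now introduce a norm adapted to the resonances $Z_\pm$. Let $s_1:=-\ell/4$ and, for $s\le s_1$,
$$
k:=Z_-'/Z_-,\qquad D:=\partial_s-k,\qquad D^*:=-\partial_s-k .
$$
Then $L_-=D^*D$. By Lemma \ref{bubble}, $Z_\pm'(s_1)=-1$, $\ell/8\le Z_\pm(s_1)\le\ell$ and
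\begin{equation}\label{Zbounds}
Z_-\ge c\min\{|s|,\gamma^2\},\qquad |Z_\pm|\le C\gamma^2,\qquad |k|\le C/|s|\qquad(s\le s_1).
\end{equation}
Fix $0\le\psi_0\in C_c^\infty(0,1)$ with $\int\psi_0=1$. Then $\int\psi_0(\sigma)Z_+\ge c\gamma^2$. For a radial $w\in H^1$ we define, on $s\le s_1$,
$$
p:=\frac{\int\psi_0(\sigma)w_1}{\int\psi_0(\sigma)Z_+},\qquad \phi:=w_1-pZ_+,\qquad\theta:=\frac{w_2}{Z_-},\qquad j:=Dw_2=Z_-\theta',
$$
and we set
\begin{align*}
\|w\|_*^2&:=\int_{-\infty}^{s_1}(\phi'^2+j^2)+\ell p^2+\int_{s_1}^\infty|w'|^2+t^{-1/2}\int e^{2s}|w|^2,\\
\cQ(w)&:=Q_+(w_1)+Q_-(w_2)+t^{-1/2}\int e^{2s}|w|^2 .
\end{align*}
Since $t^{-1/2}=e^{-2s_1}$, we have
\begin{equation}\label{trace}
|w(s_1)|^2\le C\int_{s_1}^\infty\big(|w'|^2+t^{-1/2}e^{2s}|w|^2\big).
\end{equation}
The function $\phi$ vanishes at some point with $0<\sigma<1$. We integrate $\phi'$ from that point and $\theta'=j/Z_-$ from $s_1$. Using \eqref{Zbounds} and \eqref{trace}, we get
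\begin{equation}\label{star}
|\phi|+|\theta|\le C(1+|\sigma|)^{1/2}\|w\|_*,\qquad|\phi(s_1)|\le C\sqrt\ell\,\|w\|_*,\qquad\|w\|\le C\gamma^2\|w\|_* .
\end{equation}
For $\sigma\ge0$ we even have $|\theta|\le C\|w\|_*$.

To describe the unstable mode, let $Q_0(a):=\int(a'^2-2a^2\sech^2\sigma)$. In the variable $X:=x/\mu$, the form $2\pi Q_0$ is that of $-\Delta-V$, with $V:=8(1+|X|^2)^{-2}$.

\begin{lemma}\label{eigen}
There exist $\omega>0$ and a real radial function $\zeta_*(X)$, with $\nabla\zeta_*\in H^m$ for all $m$, such that $\psi_*:=\Delta\zeta_*$ satisfies
$$
Q_0(\psi_*)<0,\qquad\nabla(-\Delta-V)\psi_*=\omega^2\nabla\zeta_* .
$$
Moreover, $Q_0(a)+CQ_0(a,\psi_*)^2\ge c\int a'^2$ whenever $a'\in L^2(\R)$ and $\int\psi_0(\sigma)a=0$.
\end{lemma}

\begin{proof}
We minimize $2\pi Q_0(\Delta\zeta)$ over radial $\zeta$ with $\nabla\zeta\in H^2$ and $\|\nabla\zeta\|_2=1$. The form $Q_0$ is negative on a logarithmic cutoff of the constant $1$. It stays negative if we subtract a wide and flat bump with the same integral over $\R^2$, and the resulting function is the Laplacian of a compactly supported one. So the infimum is negative. Minimizing sequences are bounded, because $\|\Delta\zeta\|_2^2\le\|\nabla\zeta\|_2\|\nabla\Delta\zeta\|_2$. Since $V$ decays, the infimum $-\omega^2$ is attained. The Euler-Lagrange equation and elliptic regularity give the first statement.

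By stereographic projection, $2\pi Q_0(a)=\int_{S^2}(|\nabla a|^2-2a^2)$. On axisymmetric functions this form has index one, and its kernel is spanned by $\tanh\sigma$. Hence, for large $C$, the form $Q_0(a)+CQ_0(a,\psi_*)^2$ is nonnegative and vanishes only on that kernel. It is a compact perturbation of the square of the $H^1(S^2)$ norm. So it is coercive on the hyperplane $\int\psi_0a=0$, which does not contain $\tanh\sigma$.
\end{proof}

For a small $\tau_1>0$, to be chosen, fix a radial $\zeta(X)\in C_c^\infty(\R^2)$ such that $\|\nabla(\zeta-\zeta_*)\|_{H^4}\le\tau_1$. The constants $C,c$ will not depend on $\tau_1$. Let $\psi:=-e^{-2\sigma}L_-\zeta$. As $\eps\to0$ we have $\psi\to\Delta\zeta$ and $e^{-2\sigma}L_+\psi\to(-\Delta-V)\Delta\zeta$ in $C_c^\infty$, in the variable $X$. In particular, $Q_+(\psi)\le-c$. We define
$$
a_1:=Q_+(w_1,\psi),\qquad a_2:=\int jD\zeta=-\int e^{2\sigma}\psi w_2,\qquad\alpha_\pm:=a_1\pm\omega a_2 .
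$$

\begin{lemma}\label{coercive}
If $\tau_1$ and $t$ are small, then $\|w\|_*^2\le C\big(\cQ(w)+C\alpha_+^2+C\alpha_-^2\big)$ for any radial $w\in H^1$.
\end{lemma}

\begin{proof}
Integrating by parts and using $L_\pm Z_\pm=0$ and $Z_\pm'(s_1)=-1$, we obtain
\begin{align*}
Q_+(w_1)&=\int_{-\infty}^{s_1}(\phi'^2-W_+\phi^2)+\frac{\phi(s_1)^2-w_1(s_1)^2}{Z_+(s_1)}+\int_{s_1}^\infty w_1'^2,\\
Q_-(w_2)&=\int_{-\infty}^{s_1}j^2-\frac{w_2(s_1)^2}{Z_-(s_1)}+\int_{s_1}^\infty w_2'^2 .
\end{align*}
The negative boundary terms are $O(|w(s_1)|^2/\ell)$ and are absorbed by means of \eqref{trace}. Also, $\ell p^2\le C(\phi(s_1)^2+w_1(s_1)^2)/\ell$. Extend $\phi$ as a constant for $s\ge s_1$. The first integral equals $Q_0(\phi)+O(\eps)\int\phi'^2$, and
$$
a_1=Q_+(\phi,\psi)=Q_0(\phi,\psi_*)+\big(O(\tau_1)+o(1)\big)\Big(\int\phi'^2\Big)^{1/2}.
$$
By Lemma \ref{eigen}, the first integral is at least $c\int\phi'^2-Ca_1^2$. This concludes the proof.
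\end{proof}

\section{Energy estimates}\label{estimates}

In this section $u=U+w$ is a radial strong solution on a compact interval contained in $(0,t_0]$, on which
\begin{equation}\label{boot}
\|w(t)\|_*\le t^{1/2}.
\end{equation}
By \eqref{star}, Lemma \ref{remainder} applies. Together with \eqref{radial}, it gives
\begin{equation}\label{gbound}
\int_{-\infty}^{-\ell}|g|+\Big\||g|+\int_{-\infty}^s|g|\Big\|_{L^2(-\infty,-\ell)}\le C\gamma t^{9/10}.
\end{equation}

\begin{lemma}\label{modes}
The functions $\alpha_\pm$ are $C^1$ and $|\mu^2\dot\alpha_\pm\mp\omega\alpha_\pm|\le(C\tau_1+o(1))t^{1/2}$.
\end{lemma}

\begin{proof}
The numbers $a_1,a_2$ are pairings of $w$ with smooth test functions, so they are $C^1$. The time derivatives of the test functions contribute at most $\mu^2t^{-C}$ to $\mu^2\dot a_1$ and $\mu^2\dot a_2$. By \eqref{system} and \eqref{gbound},
$$
\mu^2\dot a_2=a_1+o(t^{1/2}),\qquad\mu^2\dot a_1=\int jD(e^{-2\sigma}L_+\psi)+o(t^{1/2}).
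$$
By Lemma \ref{eigen}, the norm of $D(e^{-2\sigma}L_+\psi)-\omega^2D\zeta$ in $L^2(ds)$ is at most $C\tau_1+o(1)$. The result follows from \eqref{boot}.
\end{proof}

The time derivative of $W_+$ has size $\delta\gamma^2$, and we can only afford $\delta$. The excess will be cancelled by means of the operators
$$
\cT a:=a-\frac{2e^{-2s}}{Z_-}\int_{-\infty}^se^{2\tau}(Z_-a)(\tau)\,d\tau,\qquad\cA a:=\xi(a'+ka)+\xi'\cT a,
$$
where $\xi:=2Z_-\chi(2+s/\ell)$. Notice that $\xi=2Z_-$ for $s\le-2\ell$ and $\xi=0$ for $s\ge-\ell$. Direct computations, using $Z_-L_-a=-(Z_-Da)'$ for the last identity, give
\begin{gather}
(\cT a)'+(2+k)\cT a=a'+ka,\label{T1}\\
D^*(\xi e^{2s}\cT a)=-e^{2s}\cA a,\qquad e^{2s}\cT(e^{-2s}L_-a)=(2+D^*)Da .\label{T2}
\end{gather}
Consider the quadratic form
$$
\cR(a):=\frac12\int(\cD W_+)a^2+Q_+(a,\cA a).
$$
Put $\cA_0a:=k\xi a+\xi'\cT a$. An integration by parts gives
\begin{equation}\label{Rform}
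\cR(a)=\int\Big[\frac12\xi'a'^2+a'(\cA_0a)'-W_+a\,\cA_0a+\frac12\big(\cD W_++(\xi W_+)'\big)a^2\Big].
\end{equation}
This formula defines $\cR$ on radial $H^1$ functions. It only involves the region $s\le-\ell$.

\begin{lemma}\label{form}
There exists a function $Y_+$, independent of $w$ and supported in $\sigma\le2\log\gamma$, such that $|Y_+|+|\cD Y_+|\le\gamma^C$,
$$
\int e^{2\sigma}Z_-Y_+=0,\qquad\int e^{2\sigma}|\sigma|^{1/2}|Y_+|\le C\gamma^3\log\gamma,
$$
and $|\cR(w_1)-p\,Q_+(w_1,Y_+)|\le C\|w\|_*^2$.
\end{lemma}

\begin{proof}
We first estimate $\cR(\phi)$. The functions $\xi'$ and $k\xi$ are bounded, and their derivatives are $O(e^{-|\sigma|}+1/|s|)$. By Lemma \ref{bubble}, the terms of order $\gamma^2$ cancel in $\cD W_++(\xi W_+)'$, so this function is $O(e^{-|\sigma|})$. The one-dimensional Hardy inequality and \eqref{star} give
$$
\int_{-\infty}^{s_1}\frac{\phi^2}{s^2}\le4\int_{-\infty}^{s_1}\phi'^2+\frac{2\phi(s_1)^2}{|s_1|}\le C\|w\|_*^2 .
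$$
By \eqref{T1} and \eqref{Zbounds}, the norms of $\cT\phi$ and $(\cT\phi)'$ in $L^2(-\infty,s_1)$ are then at most $C\|w\|_*$. Hence \eqref{Rform} gives $|\cR(\phi)|\le C\|w\|_*^2$.

Since $L_+Z_+=0$ and $L_+\cD Z_+=(\cD W_+)Z_+$, the symmetric bilinear form associated with $\cR$ satisfies
$$
2\cR(Z_+,a)=\int aL_+Y,\qquad Y:=\cA Z_++\cD Z_++4Z_+ .
$$
The function $L_+Y$ vanishes for $s\ge-\ell$. Therefore
\begin{equation}\label{split}
\cR(w_1)=\cR(\phi)+p\int_{-\infty}^{s_1}\phi L_+Y+\frac{p^2}2\int_{-\infty}^{s_1}Z_+L_+Y .
\end{equation}
We claim that
\begin{equation}\label{Y1}
|Y|\le C+C\gamma^2e^{-7\sigma^+/5},\qquad|Y'|\le\frac C{|s|}\mathbf 1_{\{\sigma\ge0\}}+C\gamma^2e^{-7|\sigma|/5}\qquad(s\le-2\ell),
\end{equation}
and that $|Y|\le C\ell$ and $|Y'|\le C$ on $[-2\ell,s_1]$.

For $s\le-2\ell$ we have $\cA Z_+=2(Z_-Z_+)'+2Z_-'\cT Z_+$. Substituting $Z_-'=-1+\tZ'$ and $Z_+=Z_-+\lambda_1+\gamma^2y$, we find
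\begin{align*}
2(Z_-Z_+)'+\cD Z_++4Z_+={}&3\lambda_1+\cD\lambda_1+(3-\kappa_2)\gamma^2y+\kappa_2\partial_\eps y\\
&+2\tZ'(Z_-+Z_+)+(2Z_--\gamma^2\kappa_1)\gamma^2y' .
\end{align*}
This expression obeys \eqref{Y1}, because $2Z_--\gamma^2\kappa_1=O(1+\sigma^+)$. Next, $Z_+'+kZ_+$ is $O(\gamma^2e^{3\sigma/2})$ for $\sigma\le0$, and it equals $-2+O(1/|s|+\gamma^2e^{-3\sigma/2})$ for $\sigma\ge0$. By \eqref{T1},
\begin{align*}
|\cT Z_+|+|(\cT Z_+)'|&\le C\gamma^2e^{3\sigma/2}&&(\sigma\le0),\\
|\cT Z_++1|+|(\cT Z_+)'|&\le C/|s|+C\gamma^2e^{-3\sigma/2}&&(\sigma\ge0,\ s\le s_1).
\end{align*}
This proves \eqref{Y1}. It also gives the bounds on $[-2\ell,s_1]$, where $Z_\pm$ are affine and of size $\ell$.

Let $\sigma_*:=\frac32\log\gamma$ and
$$
Y_+:=\chi(\sigma-\sigma_*)Y-c_*\psi_0(\sigma-\sigma_*),
$$
with $c_*$ determined by $\int e^{2\sigma}Z_-Y_+=0$. By \eqref{Y1}, $\int_{\sigma\le\sigma_*+1}e^{2\sigma}|Y|\le C\gamma^3$. Hence $|c_*|\le C$, and $Y_+$ has the stated bounds. The function $\widetilde Y:=Y-Y_+$ vanishes for $\sigma\le\sigma_*$, is bounded for $s\le-2\ell$, and satisfies $\int_{-\infty}^{s_1}\widetilde Y'^2\le C\ell$. So, by \eqref{star},
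$$
\int_{-\infty}^{s_1}\phi L_+\widetilde Y=\int_{-\infty}^{s_1}(\phi'\widetilde Y'-W_+\phi\widetilde Y)-\phi(s_1)Y'(s_1)=O(\sqrt\ell\,\|w\|_*).
$$
Finally, $\int\phi L_+Y_+=Q_+(w_1,Y_+)$ and
$$
\int_{-\infty}^{s_1}Z_+L_+Y=(Z_+'Y-Z_+Y')(s_1)=O(\ell).
$$
Since $\ell p^2\le\|w\|_*^2$, the lemma follows from \eqref{split}.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{energy}
Suppose that \eqref{boot} holds. There exists an absolutely continuous function $\mathcal E(t)$ such that
$$
\mathcal E=\tfrac12\cQ(w)+o(t),\qquad\dot{\mathcal E}\le C\nu+o(1).
$$
The terms $o(\cdot)$ are uniform with respect to the solution and the interval.
\end{proposition}

\begin{proof}
Let $Y_-:=\gamma^2y\,\chi(\sigma-\gamma/2)$ and $\theta_0:=\int\psi_0(\sigma-\gamma+1)\theta$. We take $\mathcal E:=\mathcal H+P_0+P_1+P_2$, where
\begin{align*}
\mathcal H&:=\tfrac12\cQ(w)-\int G,& P_0&:=-\delta\int\xi e^{2s}j\,\cT w_1=\delta\int e^{2s}w_2\,\cA w_1,\\
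P_1&:=-\delta p\int e^{2s}Y_+w_2,& P_2&:=\delta\theta_0\int e^{2s}Y_-w_1 .
\end{align*}
The two forms of $P_0$ agree by \eqref{T2}. Since $i\partial_tw+\Delta w\in L^1_tH^1+C^1_tL^2$, the differentiations below are justified by mollifying $w$ in $x$.

In $P_0,P_1,P_2$ the weight $e^{2s}$ is at most $t^2$. Hence these terms are $o(t)$, and the explicit dependence of their coefficients on $t$ contributes $o(1)$ to their derivatives. By Lemma \ref{remainder}, $\int G=o(t)$. This gives the first statement.

For the second one we write $\simeq$ for equality up to $O(\nu)+o(1)$. Notice that $\delta\|w\|_*^2\le\nu$. We also set $J^2:=\int_{\sigma\le\gamma}j^2$. In the region $\sigma\le\gamma$ we have $2Z_-=\gamma^2+O(\gamma)$.

\medskip
\noindent\textit{Step 1: the energy.} By \eqref{system},
\begin{align*}
\dot{\mathcal H}\le{}&-\frac\delta2\int\big((\cD W_+)w_1^2+(\cD W_-)w_2^2\big)-\int\partial_tG+\int(L_+w_1+iL_-w_2-\nabla_zG)\cdot iR\\
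&+t^{-1/2}\int\big((W_+-W_-)w_1w_2+w\cdot g\big).
\end{align*}
We have dropped the nonpositive term coming from the derivative of $t^{-1/2}$, and the third integral is understood through the forms $Q_\pm$. By Lemma \ref{remainder}, \eqref{radial} and \eqref{star}, the second and third integrals are at most $\gamma^Ct^{2/5}$ in absolute value. Since $\|w\|_2\le Ct^{3/4}$, the last term is at most $\gamma^Ct^{1/4}$. Thus
\begin{equation}\label{dH}
\dot{\mathcal H}\le-\frac\delta2\int(\cD W_+)w_1^2-\frac\delta2\int(\cD W_-)w_2^2+o(1).
\end{equation}

\medskip
\noindent\textit{Step 2: the virial term.} We differentiate $w_1$ in the first form of $P_0$ and $w_2$ in the second one. By \eqref{gbound}, the terms containing $g$ are at most $\delta\gamma^Ct^{1/2}t^{9/10}=o(1)$. Using \eqref{T2}, we get
$$
\dot P_0\simeq-\delta\int\big(2\xi+\tfrac12\xi'-k\xi\big)j^2-\delta\cR(w_1)+\frac\delta2\int(\cD W_+)w_1^2 .
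$$
Now $\xi\ge0$, $2\xi\ge\gamma^2$ for $\sigma\le\gamma$, and $\xi'$, $k\xi$ are bounded. From \eqref{dH} and Lemma \ref{form},
\begin{equation}\label{dHP}
\dot{\mathcal H}+\dot P_0\le-\delta\gamma^2J^2-\delta p\,Q_+(w_1,Y_+)-\frac\delta2\int(\cD W_-)w_2^2+C\nu+o(1).
\end{equation}

\medskip
\noindent\textit{Step 3: the resonance $Z_+$.} By \eqref{system} and \eqref{gbound},
$$
\dot P_1\simeq\delta p\,Q_+(w_1,Y_+)-\delta\dot p\int e^{2s}Y_+w_2 .
$$
Since $L_-w_2=D^*j$, the definition of $p$ gives $|\dot p|\le C\mu^{-2}(\gamma^{-2}J+t^{9/10})$. By the orthogonality in Lemma \ref{form},
$$
\Big|\int e^{2s}Y_+w_2\Big|=\mu^2\Big|\int e^{2\sigma}Y_+Z_-(\theta-\theta|_{\sigma=0})\Big|\le C\mu^2J\int e^{2\sigma}|\sigma|^{1/2}|Y_+|\le C\mu^2J\gamma^3\log\gamma .
$$
Therefore
\begin{equation}\label{dP1}
\dot P_1\le\delta p\,Q_+(w_1,Y_+)+C\delta J^2\gamma\log\gamma+C\nu+o(1).
\end{equation}

\medskip
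\noindent\textit{Step 4: the resonance $Z_-$.} We write
$$
w_2^2=(w_2-\theta_0Z_-)^2+\theta_0Z_-(2w_2-\theta_0Z_-).
$$
We have $|\cD W_-|\le Ce^{-|\sigma|}$, and $|w_2-\theta_0Z_-|\le C(\gamma+|\sigma|)^{1/2}J$ for $\sigma\le\gamma$. So the first term contributes at most $C\gamma J^2+Ce^{-c\gamma}$ to $|\int(\cD W_-)w_2^2|$. For the second term we use
$$
(\cD W_-)Z_-=L_-\cD Z_-=L_-Y_--\lambda_1W_-+O(\gamma^2e^{-\sigma})\mathbf 1_{\{\sigma\ge\gamma/2\}} .
$$
Here $\int Z_-L_-Y_-=0$ and $|\theta_0|\le C\|w\|_*$. Moreover, $|W_-Z_-|\le Ce^{-|\sigma|}$, so the term $\lambda_1W_-$ contributes $O(\|w\|_*^2)$ by \eqref{star}. Hence
\begin{equation}\label{dW}
-\frac\delta2\int(\cD W_-)w_2^2\le-\delta\theta_0Q_-(w_2,Y_-)+C\delta\gamma J^2+C\nu+o(1).
\end{equation}
The number $\theta_0$ is read at $\sigma\approx\gamma$, while $Y_-$ is supported in $\sigma\le\gamma/2+1$. So \eqref{system} gives $|\dot\theta_0|\le\gamma^C\mu^{-2}e^{-2\gamma}$, whereas $|\int e^{2s}Y_-w_1|\le\gamma^C\mu^2e^\gamma$. It follows that
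\begin{equation}\label{dP2}
\dot P_2\simeq\delta\theta_0Q_-(w_2,Y_-).
\end{equation}

Adding \eqref{dHP}--\eqref{dP2}, we obtain
$$
\dot{\mathcal E}\le-\delta(\gamma^2-C\gamma\log\gamma)J^2+C\nu+o(1)\le C\nu+o(1),
$$
as stated.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

We first construct an exact solution near $U$.

\begin{proposition}\label{exact}
If $\nu_0$ and $t_0$ are small, problem $(S)$ has a radial strong solution $u$ on $(0,t_0]$ such that $\|u(t)-U(t)\|\le C\gamma^2t^{1/2}$. Moreover, $N(u)$ is bounded in $L^1+L^2$ near $t=0$ and $E(u)=E(u^*)+2\pi$.
\end{proposition}

\begin{proof}
Let $\tau_0>0$ be small, and choose $\tau_1$ so that $C\tau_1\le\omega\tau_0/4$ in Lemma \ref{modes}. Take $t_n\to0$ in $(0,t_0)$. For $a\in[-1,1]$ let $U+w$ be the strong solution with
$$
w(t_n)=a\tau_0t_n^{1/2}\,\frac{\psi}{Q_+(\psi)} .
$$
It is radial by uniqueness. At $t=t_n$ we have $\alpha_\pm=a\tau_0t_n^{1/2}$ and $\cQ(w)\le0$. So $\|w(t_n)\|_*\le C\tau_0t_n^{1/2}$ by Lemma \ref{coercive}.

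Let $T_a\le t_0$ be the supremum of the times up to which the solution exists and satisfies \eqref{boot} and $|\alpha_+|\le\tau_0t^{1/2}$. Until that time it stays within $r_0$ of the compact set $U([t_n,t_0])$. By Lemma \ref{local}, it exists slightly beyond $T_a$ and depends continuously on $a$ there. Since $\mu^2=o(t)$, Lemma \ref{modes} shows that, on $[t_n,T_a]$,
\begin{equation}\label{transversal}
|\alpha_\pm|=\tau_0t^{1/2}\quad\Longrightarrow\quad\pm\frac d{dt}\Big(\frac{\alpha_\pm^2}t\Big)>0 .
\end{equation}
In particular, $|\alpha_-|\le\tau_0t^{1/2}$ on this interval. Integrating the inequality of Proposition \ref{energy}, we get $\cQ(w(t))\le(C\nu+o(1))t$. By Lemma \ref{coercive},
$$
\|w(t)\|_*^2\le C(\nu+\tau_0^2+o(1))\,t\le t/4,
$$
provided $\nu_0$ and $\tau_0$ are small, and then $t_0$ is small. These choices do not depend on $n$ or $a$.

Suppose, by contradiction, that $T_a<t_0$ for every $a$. Since \eqref{boot} is strict, we must have $|\alpha_+(T_a)|=\tau_0T_a^{1/2}$. By \eqref{transversal}, $T_a$ is continuous in $a$ and $T_{\pm1}=t_n$. Then the sign of $\alpha_+(T_a)$ is a continuous map from $[-1,1]$ onto $\{-1,1\}$, which is impossible. Thus, for each $n$, there is a strong solution $u_n$ on $[t_n,t_0]$ with $\|u_n-U\|\le C\gamma^2t^{1/2}$.

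By Lemma \ref{local}, $N(u_n)$ is bounded in $L^4_{\rm loc}((0,t_0];H^1)$. By the Arzel\`a-Ascoli theorem, along a subsequence $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t$. As the functions are radial, the convergence is pointwise for $x\ne0$. Hence $N(u_n)\rightharpoonup N(u)$ in $L^4_{\rm loc}H^1$ and $u$ solves $(S)$. By the Strichartz estimates $u$ is a strong solution, and it inherits the bound on $\|u-U\|$.

On $\{s\ge-\gamma\}$ the function $u$ is uniformly bounded, and $u(t)\to u^*$ in $L^2$ by Lemma \ref{approx}$(iii)$. So $N(u)$ is bounded in $L^2$ of this region, and the integral of $\cF(u)$ over it tends to $\int_{\R^2}\cF(u^*)\,dx$. We claim that the integral of $|\cF(u)|+|N(u)|$ over $\{s\le-\gamma\}$ tends to zero. For $|\sigma|>\gamma$ this follows from \eqref{size}. For $|\sigma|\le\gamma$ we have $|u-B|\le2/\gamma$, so the integrand is at most $Cf_\gamma(B)$, whose integral is $O(q)$. Finally, Lemma \ref{approx}$(iii)$ gives
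\begin{equation}\label{kinetic}
\lim_{t\to0}\|\nabla u(t)\|_2^2=\|\nabla u^*\|_2^2+4\pi .
\end{equation}
The conserved energy therefore equals $E(u^*)+2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{approx} and Proposition \ref{exact} to $\overline\varphi$, and set $T:=t_0$. The function $\overline{u(T-t)}$ is a strong solution on $[0,T)$. Since $\gamma^2t^{1/2}\to0$, it has the required asymptotics, with profile $\overline{u^*}$. By \eqref{kinetic} it converges weakly but not strongly in $H^1$ as $t\to T$. So it cannot be continued as a strong solution. Undoing the normalization $\alpha_0=1$ gives the stated constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Taking $\varphi=0$ and $\rho$ small in Theorem \ref{main}, we see from \eqref{kinetic} that the infimum is at most $4\pi$.

The opposite inequality is essentially contained in \cite{CIMM}, and we include a short proof. Let $u$ be a strong solution on $[0,T)$, $T<\infty$, with $\limsup_{t\to T}\|\nabla u\|_2^2<4\pi$. The Trudinger-Moser inequality \cite{Cao} bounds $\int_{\R^2}(e^{\alpha|v|^2}-1)\,dx$ when $\|v\|_2$ is bounded and $\alpha\|\nabla v\|_2^2$ stays below a constant less than $4\pi$. So there are $\alpha,r>1$ such that $W:=e^{\alpha|u|^2}-1$ is bounded in $L^r$ for $t$ near $T$. We have
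$$
|N(u)|+|\nabla N(u)|\le C(1+W)(|u|+|\nabla u|).
$$
Let $m:=2r/(r-1)$ and $1/a:=1/2-1/m$. On an interval $I$, H\"older's inequality gives
$$
\|Wv\|_{L^{a'}L^{m'}}\le|I|^{1-2/a}\|W\|_{L^\infty L^r}\|v\|_{L^aL^m}.
$$
Since $a>2$, the Strichartz estimates bound $u$ in $L^a(T',T;W^{1,m})$ for $T'$ near $T$. They then show that $u(t)$ converges in $H^1$ as $t\to T$. By Lemma \ref{local}, $u$ does not blow up at $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}]
The functions $u^*$ of Lemma \ref{approx} are dense in the radial subspace of $H^1$. Extend the solution of Proposition \ref{exact} by $u(0):=u^*$. It is bounded in $H^1$ and continuous in $L^2$, and $N(u)$ is bounded in $L^1+L^2$ near $t=0$. So it is a weak solution with datum $u^*$, and its energy for $t>0$ is $E(u^*)+2\pi$. The strong solution with the same datum, given by Lemma \ref{local}, has energy $E(u^*)$.
\end{proof}

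\end{document}
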